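\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\TT{\mathbb{T}}
\newcommand\rr{\mathfrak{r}}
\newcommand\fa{\mathfrak{a}}
\newcommand\taubar{\overline{\tau}}
\newcommand\eps{\varepsilon}

\title{The time-periodic Jordan-Moore-Gibson-Thompson equation on Lipschitz domains: well-posedness with rough coefficients and a sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous wave ultrasound in heterogeneous media leads to time-periodic Jordan-Moore-Gibson-Thompson (JMGT) equations with nonsmooth coefficients. We study them on an arbitrary bounded Lipschitz domain in dimension at most three, with any mixture of absorbing, impedance, Neumann and Dirichlet conditions.

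For the Westervelt nonlinearity we prove well-posedness for small square integrable sources and bounded measurable coefficients. For the Kuznetsov nonlinearity we prove well-posedness for small sources, although the gradient of the solution may be unbounded. The only coefficient that needs any regularity is the attenuation $b$, and it suffices that $b$ is Lipschitz continuous at the boundary. This condition is sharp in the H\"older scale: for every $\theta<1$ we construct a three-dimensional example with $b\in C^{0,\theta}$ in which arbitrarily small sources have two arbitrarily small periodic solutions.

The well-posedness estimates are uniform in the relaxation time $\tau$. They yield differentiability of the source-to-state map and strong convergence at rate $O(\tau)$ as $\tau\to0$.
\end{abstract}

\section{Introduction}
In medical ultrasound, material parameters jump between tissues, computational domains have edges, and reflecting walls meet absorbing boundaries. This paper treats such configurations for the third order models of nonlinear acoustics proposed by Jordan \cite{Jordan}:
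\begin{itemize}
\item the JMGT-Westervelt equation
\begin{equation}\label{JW}
\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t+\eta(u^2)_{tt}+f=0,
\end{equation}
\item the JMGT-Kuznetsov equation
\begin{equation}\label{JK}
\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t+\bigl(\eta u_t^2+|\nabla u|^2\bigr)_t+f=0.
\end{equation}
\end{itemize}
We look for $T$-periodic solutions, so both equations are posed on $\TT\times\Omega$ with $\TT=\mathbb{R}/T\mathbb{Z}$. Here $\Omega\subset\mathbb{R}^d$, $d\le3$, is a bounded Lipschitz domain. The relaxation time $\tau$ ranges over $[0,\taubar]$, and $\tau=0$ gives the classical Westervelt and Kuznetsov equations. The boundary conditions are
\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma_D,\qquad \partial_\nu u+\beta u_t+\gamma u=0\ \text{ on }\partial\Omega\setminus\Gamma_D,
\end{equation}
with an arbitrary measurable set $\Gamma_D\subseteq\partial\Omega$. Throughout we assume
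\begin{equation}\label{ass}
\begin{aligned}
&b,\tfrac1b,c,\tfrac1c\in L^\infty(\Omega;\mathbb{R}^+),\qquad \eta\in L^\infty(\Omega),\qquad 0\le\beta,\gamma\in L^\infty(\partial\Omega),\\
&\operatorname{meas}(\Gamma_D)+\operatorname{meas}\{\gamma>0\}>0,\qquad
\operatorname*{ess\,inf}_\Omega\bigl(b/c^2-\taubar\bigr)>0 .
\end{aligned}
\end{equation}
The last inequality is the usual stability condition.

Initial value problems for \eqref{JW}, \eqref{JK} have been studied extensively; see \cite{KLP,KN} and the survey \cite{survey}. For $\tau=0$, periodic solutions on smooth domains were constructed in \cite{CK} for the Kuznetsov equation and in \cite{K21,RK,RK2} for the Westervelt equation. The papers \cite{RK,RK2} allow $L^\infty$ coefficients on $C^{1,1}$ domains. The Westervelt initial value problem on rough domains with mixed boundary conditions is treated in \cite{DRT}.

The closest work is Kaltenbacher's \cite{K}, which establishes periodic well-posedness for $\tau\in[0,\taubar]$ and small sources, differentiability of the source-to-state map, and weak convergence as $\tau\to0$. For \eqref{JW} it assumes a $C^{1,1/2}$ domain, $\Gamma_D=\emptyset$, $\eta\in W^{1,6}(\Omega)$, and one derivative of $f$ in time or space. If there is an absorbing part, the gradients and Laplacians of $b$ and $c^2$ must also be small. For \eqref{JK} it assumes a $C^{2,1}$ domain, a single type of non-absorbing boundary condition, small gradients and Laplacians of $b$ and $c^2$, and square integrable $\Delta\eta$ and $\Delta f$.

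The main obstacle to removing these restrictions is the gradient term in \eqref{JK}. At reentrant edges, and where the boundary condition changes type, $\nabla u$ is in general unbounded. For $\tau>0$ the equation is hyperbolic, so there is no smoothing to compensate for this. We instead absorb the gradient term into the Laplacian by a weight of the form $e^{-2u/b}$. This is a linearized version of the Hopf-Cole transformation, which Nirenberg applied to wave equations; cf.\ \cite{Kl}. The remaining terms are controlled through the Green potential of $|\nabla u|^2$, an idea from the theory of elliptic Riccati equations \cite{HMV}. The weight costs one derivative of $b$, and we show that this cannot be reduced to any H\"older condition.

The goals of this paper are to
\begin{itemize}
\item prove well-posedness of \eqref{JW} for small sources under \eqref{ass} alone;
\item prove the same for \eqref{JK} if $b$ is Lipschitz, or only Lipschitz at $\partial\Omega$;
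\item show that local uniqueness for \eqref{JK} can fail for H\"older continuous $b$ of any exponent below one;
\item obtain differentiability and a rate in the limit $\tau\to0$ in the same generality.
\end{itemize}
Section~\ref{sec:main} states the results. The linear theory is proved in Section~\ref{sec:lin} and the nonlinear theory in Section~\ref{sec:nl}. Section~\ref{sec:counter} contains the counterexample.

\subsection*{Notation and some useful facts}
\paragraph{Function spaces:}
Let $d_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$ and
\[
V=\{v\in H^1(\Omega):v=0\text{ a.e.\ on }\Gamma_D\},\qquad
\fa(v,\phi)=\int_\Omega\nabla v\cdot\nabla\phi\,dx+\int_{\partial\Omega}\gamma v\phi\,dS .
\]
By \eqref{ass}, $\|v\|_V=\fa(v,v)^{1/2}$ is equivalent to the $H^1$ norm. Let $A:V\to V^*$ be the isomorphism induced by $\fa$. Testing with negative parts shows that $A^{-1}$ preserves positivity. We write $h\,dS$ for the functional $\phi\mapsto\int_{\partial\Omega}h\phi\,dS$. The spaces $K,F\subset L^1(\Omega)$ and $W\subset V$ are defined by finiteness of
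\[
\begin{aligned}
\|g\|_K&=\|g\|_{L^1}+\sup\Bigl\{\int_\Omega|g|\,A^{-1}\varphi\,dx:\ 0\le\varphi\in L^2(\Omega),\ \|\varphi\|_{L^1}\le1\Bigr\},\\
\|g\|_F&=\|g\|_{L^1}+\sup\Bigl\{\int_\Omega|g\phi|\,dx:\ \|\phi\|_V\le1\Bigr\},\\
\|v\|_W&=\|v\|_{L^\infty}+\bigl\||\nabla v|^2\bigr\|_K^{1/2}.
\end{aligned}
\]
The suprema can be restricted to countable families, and Fatou's lemma and Minkowski's integral inequality hold for these norms. By $L^p(X)$ we mean the jointly measurable functions on $\TT\times\Omega$ whose $X$ norm belongs to $L^p(\TT)$. For $H^j(X)$ the time derivatives up to order $j$ are required to lie in $L^2(X)$. Periodicity is thus part of the notation.

\paragraph{Operators in time:}
Put
\[
a=\frac1b,\quad \kappa=\frac{c^2}{b},\quad m=\frac{b-\tau c^2}{b^2},\qquad
Rg(t,x)=\frac{1}{1-e^{-\kappa(x)T}}\int_0^Te^{-\kappa(x)s}g(t-s,x)\,ds .
\]
Then $m$ has a positive lower bound independent of $\tau$, and $R=(\partial_t+\kappa)^{-1}$. We set $Q=\partial_tR=1-\kappa R$. Since $|Rg(t,x)|\le C\int_\TT|g(s,x)|\,ds$, the maps
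\begin{equation}\label{R}
R:L^1(X)\to L^\infty(X),\qquad R:L^2(X)\to H^1(X),\qquad X\in\{L^q,K,F\},
\end{equation}
are bounded. For $\eps\in(0,1]$, the operator $J_\eps=(1+\eps\partial_t)^{-1}$ is convolution with a probability density on $\TT$, so it increases none of our norms. We write $J=J_1$; it also satisfies \eqref{R}.

\paragraph{Constants:}
All constants $C$, all radii, and the constants implied by $\lesssim$ are independent of $\tau\in[0,\taubar]$.

\section{Main results}\label{sec:main}
Let $\mathcal N(u)$ be the nonlinear term in \eqref{JW} or \eqref{JK}. Applying $aR$ turns these equations, with \eqref{bc}, into
\begin{equation}\label{eq}
Lu+aR(\mathcal N(u)+f)=0,\qquad Lu:=\tau au_{tt}+mQu_t+Au+\beta u_t\,dS .
\end{equation}
This is a variant of the known reformulation of the linear equation as a wave equation with memory \cite{DP,BP}. No coefficient is differentiated in it. We use three levels of regularity, with norms
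\[
\begin{aligned}
\|v\|_{U_0}&=\|v_t\|_{L^2(L^2)}+\|v\|_{L^\infty(V)}+\sqrt\tau\,\|v_t\|_{L^\infty(L^2)},\\
\|v\|_{U_1}&=\|v\|_{U_0}+\|v_t\|_{U_0}+\|v\|_{L^\infty(W)},\\
\|v\|_{U_2}&=\|v\|_{U_1}+\|v_t\|_{U_1}.
\end{aligned}
\]
For $\tau=0$ the last term in $U_0$ is omitted, and the spaces are then also denoted by $U_j^0$. By Fatou's lemma and convexity, these norms are weakly lower semicontinuous on $L^2(V)$. In particular the spaces are complete.

A \emph{solution} is a function $u\in U_1$ that satisfies \eqref{eq} in $L^2(V^*)$. Since $\partial_t+\kappa$ is invertible, this means that $\Delta u\in L^2(F)$, that \eqref{JW} or \eqref{JK} holds in the sense of $L^1(\Omega)$-valued distributions on $\TT$, and that \eqref{bc} holds in the sense of Green's formula.

We begin with a linear problem that contains the critical part of the gradient term,
\begin{equation}\label{lin}
L_uv:=Lv+2a\nabla u\cdot\nabla v=G ,
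\end{equation}
understood in the sense of $V^*$-valued distributions on $\TT$. Let $E=H^1(L^2)\cap L^2(V)$ and, with the natural norms,
\[
Y_0=L^2(L^2)+H^1(F),\qquad Y_1=\{G\in L^\infty(K):\ G,G_t\in Y_0\}.
\]

\begin{theorem}\label{thm:lin}
Assume \eqref{ass} and fix a Lipschitz function $a_0$ on $\overline\Omega$. There exist $\rr_0,C>0$ with the following property. If $\tau\in[0,\taubar]$,
\[
[u]:=\|u\|_{U_2}+\|(a-a_0)\nabla u\|_{L^\infty(L^\infty)}\le\rr_0,
\]
and $G\in Y_j$ with $j\in\{0,1\}$, then \eqref{lin} has a unique solution $v\in E$, and $\|v\|_{U_j}\le C\|G\|_{Y_j}$.
\end{theorem}

The case $u=0$ needs no regularity of any coefficient. It leads to our result on the JMGT-Westervelt equation.

\begin{theorem}\label{thm:W}
Assume \eqref{ass}. There exist $\rr,\rr_W,C>0$ such that for all $\tau\in[0,\taubar]$ and $\|f\|_{L^2(L^2)}<\rr_W$, problem \eqref{JW}, \eqref{bc} has exactly one solution with $\|u\|_{L^\infty(L^\infty)}\le\rr$. It satisfies
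\[
\|u\|_{U_1}+\|\Delta u\|_{L^\infty(L^2)}\le C\|f\|_{L^2(L^2)}.
\]
If in addition $f\in H^1(L^2)$, the same estimate holds with $(u_t,f_t)$ in place of $(u,f)$.
\end{theorem}

For the JMGT-Kuznetsov equation we consider two settings.
\begin{itemize}
\item[(a)] $b$ is Lipschitz on $\overline\Omega$. Then let $Z=H^1(L^2)$ and $\|u\|_U=\|u\|_{U_2}$.
\item[(b)] $|b-b_0|\le Cd_\Omega$ for some Lipschitz function $b_0$ on $\overline\Omega$. Then let $Z=H^1(L^2)\cap L^2(L^4)$ and $\|u\|_U=\|u\|_{U_2}+\|d_\Omega\nabla u\|_{L^\infty(L^\infty)}$.
\end{itemize}
None of the constants here has to be small. Setting (b) covers every $b$ that is Lipschitz near $\partial\Omega$, with arbitrary jumps in the interior.

\begin{theorem}\label{thm:K}
Assume \eqref{ass} and either (a) or (b). There exist $\rr,\rr_K,C>0$ such that for all $\tau\in[0,\taubar]$ and $\|f\|_Z<\rr_K$, problem \eqref{JK}, \eqref{bc} has exactly one solution with $\|u\|_U\le\rr$. It satisfies $\|u\|_U\le C\|f\|_Z$.
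\end{theorem}

In view of Theorem~\ref{thm:W}, one might expect that \eqref{ass} alone suffices here too. It does not, even if $b$ is H\"older continuous.

\begin{theorem}\label{thm:counter}
Let $\theta\in(0,1)$, $T>0$ and $\tau=\taubar>0$. There exist a bounded Lipschitz domain $\Omega\subset\mathbb{R}^3$, smooth except at one point, and coefficients $b\in C^{0,\theta}(\overline\Omega)$ and $c$ satisfying \eqref{ass} with $\Gamma_D=\partial\Omega$, such that the following holds. For every $\eta\in L^\infty(\Omega)$ there are sources $f_j\to0$ in $C^\infty(\TT;L^4(\Omega))$ for which \eqref{JK}, \eqref{bc} has two solutions $u_j^+\ne u_j^-$ with
\[
\|u_j^\pm\|_{U_2}+\|d_\Omega\nabla u_j^\pm\|_{L^\infty(L^\infty)}\to0 .
\]
\end{theorem}

Finally we consider the source-to-state map $\mathcal S:f\mapsto u$ and the singular limit.

\begin{theorem}\label{thm:diff}
In the settings of Theorems~\ref{thm:W} and \ref{thm:K},
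\begin{equation}\label{Lip}
\|\mathcal S(f_1)-\mathcal S(f_2)\|_{U_1}\le C\|f_1-f_2\|_{L^2(L^2)} .
\end{equation}
For \eqref{JW}, $\mathcal S$ is real analytic with values in $U_1$. For \eqref{JK}, it is Fr\'echet differentiable with values in $U_0$, and its derivative is Lipschitz continuous.
\end{theorem}

\begin{theorem}\label{thm:tau}
Let $u^\tau$ be the solution with relaxation time $\tau$ and a fixed source $f$. In the setting of Theorem~\ref{thm:W} we have $\|u^\tau-u^0\|_{U_0^0}\le C\tau\|f\|_{L^2(L^2)}$. In the setting of Theorem~\ref{thm:K} we have $\|u^\tau-u^0\|_{U_1^0}\le C\tau\|f\|_Z$.
\end{theorem}

\begin{remark}
As in \cite{K}, the sources have to be small. Theorem~\ref{thm:K} uses one time derivative of $f$, which also enters the corresponding estimate in \cite{K}, and no space derivative. The $H^3(\Omega)$ regularity obtained there is not available in our geometry, and for \eqref{JK} we prove differentiability only in a norm weaker than that of $U$. Theorem~\ref{thm:counter} settles the H\"older threshold for $d=3$ and $c\in L^\infty(\Omega)$. We do not claim sharpness for $d\le2$, for continuous $c$, or for $\tau=0$.
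\end{remark}

\section{Linear well-posedness; proof of Theorem~\ref{thm:lin}}\label{sec:lin}

\subsubsection*{Elliptic and bilinear estimates}
The following lemma takes the place of elliptic regularity.

\begin{lemma}\label{lem:ell}
We have $L^2(\Omega)\hookrightarrow K\hookrightarrow F\hookrightarrow V^*$, and
\begin{align}
\int_\Omega|g|\phi^2\,dx&\le2\|g\|_K\|\phi\|_V^2,\label{form}\\
\|A^{-1}(g+h\,dS)\|_W&\lesssim\|g\|_K+\|h\|_{L^4(\partial\Omega)}.\label{ell}
\end{align}
\end{lemma}

\begin{proof}
Let $v=A^{-1}(g+h\,dS)$. Suppose first that $g\in L^2$, and put $N=\|g\|_{L^2}+\|h\|_{L^4(\partial\Omega)}$. For $d\le3$, $W^{1,6/5}(\Omega)$ embeds into $L^2(\Omega)$ and has traces in $L^{4/3}(\partial\Omega)$. Testing with $v_l=(v-l)^+$, $l\ge0$, therefore gives
\[
\|v_l\|_V^2\lesssim N\|v_l\|_{W^{1,6/5}}\lesssim N|\{v>l\}|^{1/3}\|v_l\|_V .
\]
As $V\hookrightarrow L^6$, we get $|\{v>l'\}|\lesssim N^6(l'-l)^{-6}|\{v>l\}|^2$ for $l'>l$. Stampacchia's iteration \cite[Lemme 4.1]{St}, applied to $\pm v$, yields
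\begin{equation}\label{stamp}
\|v\|_{L^\infty}\lesssim N .
\end{equation}
If $|g|\in V^*$, the supremum in the definition of $\|g\|_K$ equals $\|A^{-1}|g|\|_{L^\infty}$, by symmetry of $A$. Hence $L^2\hookrightarrow K$.

By truncation it suffices to prove \eqref{form} for bounded $\phi$ and bounded $g\ne0$. Let $w=A^{-1}|g|$ and $\Lambda=\|g\|_K$, so that $0\le w\le\Lambda$. Since $\nabla w\cdot\nabla\frac{\phi^2}{w+\Lambda}\le|\nabla\phi|^2$,
\[
\frac1{2\Lambda}\int_\Omega|g|\phi^2\,dx\le\fa\Bigl(w,\frac{\phi^2}{w+\Lambda}\Bigr)\le\fa(\phi,\phi).
\]
The Cauchy-Schwarz inequality now gives $K\hookrightarrow F$, and $F\hookrightarrow V^*$ is clear.

For $g\in K$, let $w=A^{-1}(|g|+|h|\,dS)$ and $\Lambda=\|w\|_{L^\infty}$. Then $|v|\le w$. By the above, $\Lambda$ and $\|v\|_V$ are bounded by the right hand side of \eqref{ell}. Let $z=A^{-1}\varphi$ with $\varphi$ as in the definition of $K$. It is nonnegative, and bounded by \eqref{stamp}. The product rule gives
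\[
\int_\Omega|\nabla v|^2z\,dx\le\fa(v,vz)-\tfrac12\fa(v^2,z)
\le\Lambda\,\fa(w,z)-\tfrac12\int_\Omega v^2\varphi\,dx\le\Lambda\int_\Omega w\varphi\,dx\le\Lambda^2 .
\]
This proves \eqref{ell}.
\end{proof}

By \eqref{form}, $\|\phi\nabla v\|_{L^2}\le\sqrt2\|v\|_W\|\phi\|_V$. Together with the Cauchy-Schwarz inequality and the product rule in time, this implies
\begin{equation}\label{bil}
\begin{aligned}
\|\nabla v\cdot\nabla w\|_{L^2(F)}&\lesssim\|v\|_{L^\infty(W)}\|w\|_{L^2(V)},\\
\|\nabla v\cdot\nabla w\|_{L^\infty(K)}&\lesssim\|v\|_{L^\infty(W)}\|w\|_{L^\infty(W)},\\
\|\nabla v\cdot\nabla w\|_{H^1(F)}&\lesssim\|v\|_{U_1}\|w\|_{U_1}.
\end{aligned}
\end{equation}
From $U_0\hookrightarrow L^\infty(L^4)\cap H^1(L^2)$ and $U_1\hookrightarrow L^\infty(L^\infty)$ we also obtain
\begin{equation}\label{prod}
\|vw\|_{H^{i+j}(L^2)}\lesssim\|v\|_{U_i}\|w\|_{U_j},\qquad i,j\in\{0,1\}.
\end{equation}
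Note that $H^j(L^2)\hookrightarrow Y_j$. The operators $R$ and $Q$, as well as multiplication by $L^\infty(\Omega)$ functions, are bounded on $Y_0$, on $Y_1$, and on
\[
\tilde Y=L^2(L^2)+\bigl(H^1(F)\cap L^\infty(K)\bigr).
\]
By \eqref{R}, $R$ and $J$ map $\tilde Y$ boundedly into $Y_1$.

\subsubsection*{Energy estimates}
Let $[u]\le\rr_0\le1$ and
\[
\rho=e^{-2a_0u},\qquad \mathbf w=2(a-a_0)\nabla u-2u\nabla a_0 .
\]
Then $|\rho-1|+|\rho_t|+|\mathbf w|\lesssim\rr_0$, and the bounds on $\rho$ and $\rho_t$ also hold for their traces. Since $|\nabla\rho|+|\nabla\rho_t|\lesssim1+|\nabla u|+|\nabla u_t|$, estimate \eqref{form} shows that multiplication by $\rho$ is an isomorphism of $L^2(V)$ and of $H^1(V)$. Let $\fa_\rho$ be the form $\fa$ with the factor $\rho$ in both integrals. We have $\nabla\rho=\rho(\mathbf w-2a\nabla u)$, so the unbounded drift cancels:
\begin{equation}\label{weighted}
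\langle L_uv,\rho\phi\rangle=\int_\Omega\rho\bigl(\tau av_{tt}+mQv_t+\mathbf w\cdot\nabla v\bigr)\phi\,dx+\fa_\rho(v,\phi)+\int_{\partial\Omega}\rho\beta v_t\phi\,dS .
\end{equation}
Here and in the rest of this step, $v\in H^2(L^2)\cap H^1(V)$.

Let $\omega=2\pi/T$. At frequency $k\in\omega\mathbb{Z}$, the symbol of $Q$ has real part $k^2/(k^2+\kappa^2)$. As $v_t$ has mean zero, Parseval's identity gives $\iint m(Qv_t)v_t\ge c_0\|v_t\|^2_{L^2(L^2)}$ with $c_0>0$. Take $\phi=v_t$ and $\phi=v$ in \eqref{weighted} and integrate by parts over $\TT$. The absorbing term is nonnegative in the first case and equals $-\frac12\iint\rho_t\beta v^2$ in the second. Hence
\[
\begin{aligned}
\int_\TT\langle L_uv,\rho v_t\rangle\,dt&\ge c_0\|v_t\|_{L^2(L^2)}^2-C\rr_0\|v\|_E^2,\\
\int_\TT\langle L_uv,\rho v\rangle\,dt&\ge\tfrac12\|v\|_{L^2(V)}^2-C\|v_t\|_{L^2(L^2)}^2-C\rr_0\|v\|_E^2 .
\end{aligned}
\]
Choosing first $\sigma>0$ and then $\rr_0$ small, we arrive at
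\begin{equation}\label{coerc}
\|v\|_E^2\lesssim\int_\TT\langle L_uv,\rho(v_t+\sigma v)\rangle\,dt .
\end{equation}
If $G=g+h$ with $g\in L^2(L^2)$ and $h\in H^1(F)$, then $\iint\rho hv_t=-\iint(\rho h)_tv$. Therefore
\begin{equation}\label{rhs}
\Bigl|\int_\TT\langle G,\rho(v_t+\sigma v)\rangle\,dt\Bigr|\lesssim\|G\|_{Y_0}\|v\|_E .
\end{equation}
Thus $L_uv=G$ implies $\|v\|_E\lesssim\|G\|_{Y_0}$.

For the bounds that are pointwise in time, consider
\[
e(t)=\tfrac12\int_\Omega\tau a\rho v_t^2\,dx+\tfrac12\fa_\rho(v,v)-\int_\Omega\rho hv\,dx .
\]
By \eqref{weighted} with $\phi=v_t$,
\[
e'\le C\bigl(\|v_t\|_{L^2}^2+\|Qv_t\|_{L^2}^2+\|v\|_V^2+\|g\|_{L^2}^2+\|h\|_F^2+\|h_t\|_F^2\bigr).
\]
Periodicity gives $\sup e\le\frac1T\int_\TT e\,dt+\int_\TT(e')^+dt$. Since $H^1(F)\hookrightarrow L^\infty(V^*)$, we conclude that
\begin{equation}\label{apriori}
\|v\|_{U_0}\lesssim\|L_uv\|_{Y_0}\qquad\text{for }v\in H^2(L^2)\cap H^1(V).
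\end{equation}

\subsubsection*{Galerkin approximation and weak limits}
As in \cite{K}, we discretize in both space and time. Let $V_n$ be increasing finite dimensional subspaces of $V$ with dense union. Let $X_n$ consist of the trigonometric polynomials of degree at most $n$ with coefficients in $V_n$. We seek $v_n\in X_n$ with
\[
\int_\TT\langle L_uv_n-G,\rho\phi\rangle\,dt=0\qquad\text{for all }\phi\in X_n .
\]
Since $\partial_tX_n\subset X_n$, \eqref{coerc} and \eqref{rhs} show that this square linear system is uniquely solvable and that $\|v_n\|_E\lesssim\|G\|_{Y_0}$. The operator $L_u:E\to(H^1(V))^*$ is bounded, and $\bigcup_n\rho X_n$ is dense in $H^1(V)$. So any weak limit point $v\in E$ solves \eqref{lin}.

\subsubsection*{Uniqueness and the estimate in $U_0$}
Let $v\in E$ be any solution. Put $v^\eps=J_\eps v\in H^2(L^2)\cap H^1(V)$, $D=2a\nabla u\cdot\nabla$ and $D'=2a\nabla u_t\cdot\nabla$. From $(1+\eps\partial_t)Dv^\eps=Dv+\eps D'v^\eps$ we get
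\begin{equation}\label{moll}
L_uv^\eps=J_\eps G+\eps J_\eps D'v^\eps .
\end{equation}
Since $\eps\partial_tJ_\eps=1-J_\eps$, \eqref{bil} bounds the last term in $H^1(F)$ by $C\rr_0\|v^\eps\|_{L^2(V)}$. For small $\rr_0$, \eqref{apriori} gives $\|v^\eps\|_{U_0}\lesssim\|G\|_{Y_0}$. Letting $\eps\to0$ proves the estimate for $j=0$, and with it uniqueness.

\subsubsection*{Higher regularity}
Suppose that also $J_\eps G\in L^\infty(K)$. We know that $v_t^\eps=(v-v^\eps)/\eps\in U_0$, and we write \eqref{moll} as
\[
v^\eps+A^{-1}(D-\eps J_\eps D')v^\eps=A^{-1}\bigl(J_\eps G-\tau av^\eps_{tt}-mQv_t^\eps-\beta v_t^\eps\,dS\bigr).
\]
By \eqref{ell} and \eqref{bil}, the operator $A^{-1}(D-\eps J_\eps D')$ has norm at most $C\rr_0\le\frac12$ both on $L^2(V)$ and on $L^\infty(W)$. We estimate the right hand side by \eqref{ell} and the trace embedding $V\to L^4(\partial\Omega)$. The Neumann series then shows that $v^\eps\in L^\infty(W)$, with
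\begin{equation}\label{West}
\|v^\eps\|_{L^\infty(W)}\lesssim\|J_\eps G\|_{L^\infty(K)}+\|v_t^\eps\|_{U_0}
\end{equation}
uniformly in $\eps$. For later use we record the consequence for $\eps=1$:
\begin{equation}\label{half}
\|Jv\|_{U_1}\lesssim\|G\|_{\tilde Y}.
\end{equation}

Now let $G\in Y_1$. Differentiating \eqref{moll} gives $L_uv_t^\eps=J_\eps(G_t-D'v^\eps)$. The case $j=0$ and the last line of \eqref{bil} yield
\[
\|v_t^\eps\|_{U_0}\lesssim\|G_t\|_{Y_0}+\|u_t\|_{U_1}\|v^\eps\|_{U_1}.
\]
With \eqref{West} we obtain $\|v^\eps\|_{U_1}\lesssim\|G\|_{Y_1}+\rr_0\|v^\eps\|_{U_1}$. The last term is finite and can be absorbed. Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:lin}.\qed

\section{Nonlinear well-posedness, differentiability and singular limit: proof of Theorems~\ref{thm:W}, \ref{thm:K}, \ref{thm:diff}, \ref{thm:tau}}\label{sec:nl}
We write \eqref{eq} as $\Phi(u):=Lu+B(u,u)=-aRf$, where
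\[
B(v,w)=a\eta\,Q(vw)_t\ \text{ for \eqref{JW}},\qquad
B(v,w)=aQ(\eta v_tw_t+\nabla v\cdot\nabla w)\ \text{ for \eqref{JK}}.
\]

\subsubsection*{The JMGT-Westervelt case}
By \eqref{prod},
\begin{equation}\label{BW}
\|B(v,w)\|_{H^j(L^2)}\lesssim\|v\|_{U_1}\|w\|_{U_j},\qquad j\in\{0,1\}.
\end{equation}
Moreover $\|aRf\|_{H^1(L^2)}\lesssim\|f\|_{L^2(L^2)}$. By Theorem~\ref{thm:lin} without drift, $u\mapsto-L^{-1}(B(u,u)+aRf)$ is therefore a contraction of a small ball of $U_1$ if $\rr_W$ is small. Its fixed point satisfies \eqref{Lip}, and $\mathcal S(0)=0$. The identity
\[
\Delta u=\tau au_{tt}+mQu_t+B(u,u)+aRf
\]
shows that $f\mapsto\Delta u\in L^\infty(L^2)$ is Lipschitz as well. Applying these bounds to $f$ and its time translates gives the assertion on $u_t$, by lower semicontinuity of the norms.

Let $u_1,u_2$ be any two solutions bounded by $\rr$, and let $\hat u=u_1-u_2$. Then
\[
LJ\hat u=-a\eta\,Q(1-J)\bigl((u_1+u_2)\hat u\bigr).
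\]
Hence $\|\hat u\|_{L^2(L^2)}\lesssim\|J\hat u\|_{U_0}\lesssim\rr\|\hat u\|_{L^2(L^2)}$, and $\hat u=0$ if $\rr$ is small. Decreasing $\rr_W$ so that the fixed point is bounded by $\rr$ proves Theorem~\ref{thm:W}.\qed

\subsubsection*{The JMGT-Kuznetsov case}
In setting (a) take $a_0=a$. In setting (b) take $a_0=1/\max\{b_0,\operatorname{ess\,inf}b\}$, so that $|a-a_0|\lesssim d_\Omega$. In both cases $[u]\lesssim\|u\|_U$.

Let $u\in U_2$, $p=u+u_t$ and $M=Q+R$. We apply the invertible operator $1+\partial_t$ to \eqref{eq} and use $Q=1-\kappa R$ and $(1+\partial_t)|\nabla u|^2=2\nabla u\cdot\nabla p-|\nabla u|^2$. This gives the equivalent equation
\begin{equation}\label{peq}
L_up=G(u):=a(1+\kappa M)|\nabla u|^2-aM\bigl(\eta(u_t^2)_t+f\bigr).
\end{equation}
For $u$ in $\mathcal B=\{\|u\|_U\le\rr\}$ with $\rr$ small, let $p\in E$ now denote the solution of the linear equation \eqref{peq}, and set $\mathcal Tu=Jp$. The solutions of \eqref{JK}, \eqref{bc} in $\mathcal B$ are exactly the fixed points of $\mathcal T$. As is usual for quasilinear hyperbolic equations, we prove invariance in the strong norm and contractivity in a weaker one.

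\emph{Self-mapping.} Put $\Lambda=\|u\|_U^2+\|f\|_Z$. Applying \eqref{bil} and \eqref{prod} to $u,u_t\in U_1$ gives $\|G(u)\|_{Y_1}\lesssim\Lambda$. So $z=\mathcal Tu$ satisfies $\|z\|_{U_2}\lesssim\|p\|_{U_1}\lesssim\Lambda$.

In setting (b) we must also bound $d_\Omega\nabla z$. In $\Omega$ we have
\begin{equation}\label{interior}
-\Delta p+2a\nabla u\cdot\nabla p=a(1+\kappa M)|\nabla u|^2-g,
\end{equation}
where
\[
\begin{aligned}
g&=\tau ap_{tt}+mQp_t+aM\bigl(\eta(u_t^2)_t+f\bigr),&\|g\|_{L^\infty(L^2)}&\lesssim\Lambda,\\
Jg&=\tau az_{tt}+mQz_t+a\eta Q(u_t^2)+aRf,&\|Jg\|_{L^\infty(L^4)}&\lesssim\Lambda .
\end{aligned}
\]
Fix $x_0\in\Omega$ and rescale by $x=x_0+\lambda x'$ with $\lambda=d_\Omega(x_0)/4$. In the new variables $|\nabla u|\le\|u\|_U$ on the ball $B_3$. The term $g$ acquires the factor $\lambda^2$, so the two bounds above persist, because $d\le3$. Also $|p|+|z|\lesssim\Lambda$. The interior $H^2$ estimate for \eqref{interior} at fixed time bounds $p$ in $L^\infty(H^2(B_2))$, and hence $\nabla p$ in $L^\infty(L^4(B_2))$, by $C\Lambda$. Applying $J$ to \eqref{interior} then gives $\|\Delta z\|_{L^\infty(L^4(B_2))}\lesssim\Lambda$. By the interior $W^{2,4}$ estimate and Sobolev embedding, $|\nabla z|\lesssim\Lambda$ on $B_1$; see \cite[Theorems 8.8 and 9.11]{GT}. In the original variables this reads $d_\Omega|\nabla z|\lesssim\Lambda$.

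In both settings we have shown that
\begin{equation}\label{sm}
\|\mathcal Tu\|_U\le C\bigl(\|u\|_U^2+\|f\|_Z\bigr).
\end{equation}
Thus $\mathcal T\mathcal B\subset\mathcal B$ and $\|p\|_{U_1}\lesssim\rr$, if first $\rr$ and then $\rr_K$ is chosen small.

\emph{Contractivity.} Let $u_1,u_2\in\mathcal B$, with corresponding $p_1,p_2$, and let $\hat u=u_1-u_2$. Then
\[
L_{u_1}(p_1-p_2)=a(1+\kappa M)\bigl(\nabla\hat u\cdot\nabla(u_1+u_2)\bigr)-a\eta M\bigl(\hat u_t(u_1+u_2)_t\bigr)_t-2a\nabla\hat u\cdot\nabla p_2 .
\]
By \eqref{bil}, the first and third terms are bounded in $H^1(F)\cap L^\infty(K)$ by $C\rr\|\hat u\|_{U_1}$. The second has the same bound in $L^2(L^2)$, by \eqref{prod} with $(i,j)=(0,1)$. Hence \eqref{half} gives
\[
\|\mathcal Tu_1-\mathcal Tu_2\|_{U_1}\le C\rr\|u_1-u_2\|_{U_1}.
\]
By lower semicontinuity, $\mathcal B$ is closed in $U_1$. For small $\rr$, Banach's fixed point theorem and \eqref{sm} prove Theorem~\ref{thm:K}.\qed

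\subsubsection*{Differentiability}
Let $\Phi'(u)=L+2B(u,\cdot)$. For \eqref{JK},
\[
\Phi'(u)v-L_uv=2a\eta\,Q(u_tv_t)-2a\kappa R(\nabla u\cdot\nabla v).
\]
By \eqref{R}, \eqref{bil} and \eqref{prod}, this is bounded in $Y_j$ by $C\|u\|_{U_2}\|v\|_{U_j}$ for $j\in\{0,1\}$. For \eqref{JW} we use \eqref{BW} instead. We may take the balls in the fixed point arguments as small as we like. For $u$ in these balls, Theorem~\ref{thm:lin} and a Neumann series then show that $\Phi'(u)v=G$ has a unique solution $v\in U_0$, with
\begin{equation}\label{inv}
\|v\|_{U_j}\lesssim\|G\|_{Y_j},\qquad j\in\{0,1\}.
\end{equation}
Since $\Phi$ is quadratic,
\begin{equation}\label{mid}
\Phi(u_1)-\Phi(u_2)=\Phi'\bigl(\tfrac{u_1+u_2}2\bigr)(u_1-u_2),
\end{equation}
and \eqref{Lip} follows for \eqref{JK} too.

For \eqref{JW}, analyticity follows from the analytic implicit function theorem applied to $u+L^{-1}B(u,u)+L^{-1}aRf=0$ in $U_1$. For \eqref{JK}, define $\mathcal S'(f)h=-\Phi'(\mathcal S(f))^{-1}aRh$. With $u_i=\mathcal S(f_i)$ and $\hat u=u_1-u_2$,
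\[
\begin{aligned}
\Phi'(u_2)\bigl(\hat u-\mathcal S'(f_2)(f_1-f_2)\bigr)&=-B(\hat u,\hat u),\\
\Phi'(u_1)\bigl(\mathcal S'(f_1)h-\mathcal S'(f_2)h\bigr)&=-2B(\hat u,\mathcal S'(f_2)h).
\end{aligned}
\]
We have $\|B(v,w)\|_{Y_0}\lesssim\|v\|_{U_1}\|w\|_{U_1}$. By \eqref{Lip} and \eqref{inv}, the two expressions in parentheses on the left are therefore bounded in $U_0$ by $C\|f_1-f_2\|_Z^2$ and $C\|f_1-f_2\|_Z\|h\|_Z$, respectively. This proves Theorem~\ref{thm:diff}.\qed

\subsubsection*{Vanishing relaxation time}
Let $\Phi_0$ be the map $\Phi$ for $\tau=0$. Then $\Phi_0(u^\tau)-\Phi_0(u^0)=-\tau aQu^\tau_{tt}$. Our norms increase with $\tau$, so $u^\tau$ also lies in the small ball for $\tau=0$. Thus \eqref{inv} and \eqref{mid} give
\[
\|u^\tau-u^0\|_{U_j^0}\lesssim\tau\|u^\tau_{tt}\|_{H^j(L^2)}\lesssim\tau\|u^\tau\|_{U_{j+1}} .
\]
Taking $j=0$ for \eqref{JW} and $j=1$ for \eqref{JK} proves Theorem~\ref{thm:tau}.\qed

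\section{Non-uniqueness: proof of Theorem~\ref{thm:counter}}\label{sec:counter}
By \eqref{mid}, the task is to find arbitrarily small states at which the linearization has a kernel. We place thin ring-shaped waveguides ever closer to a conical point, where the gradient of a small static state is large. In each ring the drift cancels the damping of one mode. The modes are built from Gaussian beams on closed rays, cf.\ \cite{Ra}. Trapping waves on a sequence of shrinking scales by a H\"older coefficient is an idea from the counterexamples to observability in \cite{CZ,MZ}. Here we also need a gain of energy, and exact modes rather than approximate ones.

The substitution $t=\tau t'$, $x=\sqrt\tau x'$ replaces $(\tau,b,c^2,\eta)$ by $(1,b,\tau c^2,\eta/\tau)$. So we assume $\tau=1$, and again put $\omega=2\pi/T$.

\subsubsection*{The domain and the static state}
The first Dirichlet eigenvalue of a cap in $S^2$ tends to zero as the cap exhausts the sphere. Choose a cap centred at $(0,0,1)$ for which it equals $\alpha(\alpha+1)$ with $0<\alpha<1-\theta$, and let $\Upsilon$ be the positive eigenfunction. Let $\Omega$ be a bounded domain that is rotationally symmetric about the $x_3$ axis, is smooth away from $0$, and coincides in the unit ball with the cone over the cap. Then $\Omega$ is Lipschitz.

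Let $u_0$ be the harmonic function $|x|^\alpha\Upsilon(x/|x|)$, multiplied by a radial cutoff that equals one for $|x|\le\frac12$ and is supported in $|x|<1$. Then
\[
u_0\in H_0^1(\Omega),\qquad\Delta u_0\in L^\infty(\Omega),\qquad|\nabla u_0|\le C|x|^{\alpha-1}.
\]
The words even and odd will refer to the reflection $x_1\mapsto-x_1$; thus $u_0$ is even. The function $\Re(e^{\imath kt}\phi)$ solves the linearization of \eqref{JK} at $su_0$ if
\begin{equation}\label{mode}
\zeta\Delta\phi=H\phi,\qquad\text{where }\ \zeta=b-\frac{\imath c^2}{k},\quad H\phi=2s\nabla u_0\cdot\nabla\phi-(k^2-\imath k)\phi .
\end{equation}

Fix an open set $O\Subset\Omega\cap\{x_1>0,\ \frac14<|x|<\frac12\}$ and an oriented circle $\mathcal C\subset O$, of radius $\ell$, on which $u_0$ is not constant. Let $g\in C_c^\infty(O)$ agree on $\mathcal C$ with the arclength derivative of $u_0$. The means over $\mathcal C$ satisfy $\langle g\rangle=0$ and $\langle g^2\rangle>0$. Below, $C$ depends only on the objects fixed so far.

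\subsubsection*{A single ring}
\begin{lemma}\label{lem:ring}
Let $0<\mu\le\frac1{10}$, let $r>0$ be sufficiently small with $r\ell\omega\in\mathbb{Q}$, and put $y=\operatorname{dist}(x,r\mathcal C)$. There exist
\[
0<s\le C\mu r^{1-\alpha-\theta},\qquad0<h\le\min\{r^\theta,\mu/8\},\qquad\xi\in C_c^\infty(\{y<h\};[0,1]),
\]
such that $\{y\le4h\}$ is a solid torus in $rO$ and the following holds. For arbitrarily large $k\in\omega\mathbb{N}$ there are real coefficients with $b_*-1,\ c_*^2-\frac12\in C_c^\infty(rO)$, and a smooth solution $\psi$ of \eqref{mode} with these coefficients on $\{y\le3h\}$, such that
\begin{itemize}
\item[(i)] $|b_*-1|\le Cr^\theta$ and $\|b_*\|_{C^{0,\theta}}\le C$;
\item[(ii)] $c_*^2\ge\frac14$, \ $b_*-c_*^2\ge\frac34\mu$, \ and \ $b_*-c_*^2+\frac12\xi\ge\frac14$;
\item[(iii)] as $k\to\infty$, each derivative of $b_*$ and $c_*^2$ stays bounded, and
\[
|\psi|+k^{-1}|\nabla\psi|=O(e^{-ky^2}),\qquad\|1/\Delta\psi\|_{C^1(\{y\le h\})}=O(e^{kh^2}).
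\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be $r\ell$ times the angle about the axis of $r\mathcal C$. Then $\nabla\sigma\cdot\nabla y=0$ and $\Delta\sigma=0$, and $\sigma$ is arclength on $r\mathcal C$. On this circle put
\[
n(\sigma)=1-r^\theta g(x/r),\qquad G(\sigma)=s\,\partial_\sigma u_0=sr^{\alpha-1}g(x/r).
\]
The mean of $-2n^2G$ is $2sr^{\alpha+\theta-1}\bigl(2\langle g^2\rangle-r^\theta\langle g^3\rangle\bigr)$. We choose $s$ so that it equals $\mu$, which gives the stated bound on $s$. Then
\[
2P'=\mu+2n^2G-n'/n
\]
has a periodic solution $P(\sigma)$. Let $S'=n$. Since $n$ has mean one, $e^{\imath kS}$ is single valued when $kr\ell\in\mathbb{N}$, and this holds for arbitrarily large $k\in\omega\mathbb{N}$. Let $\xi=\xi(y)$ be a cutoff as in the statement, equal to one for $y\le h/2$, and let $\Theta'(y)=-(1-\xi(y))/(8y)$. On $\{y\le4h\}$ define
\[
\psi=\exp\bigl(k(\imath S(\sigma)-y^2)+P(\sigma)+\imath\Theta(y)\bigr).
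\]

Both $\Delta\psi/\psi$ and $H\psi/\psi$ are quadratic polynomials in $k$ with smooth coefficients. Their leading coefficients are $-N$ and $-1$, where $N=n^2|\nabla\sigma|^2-4y^2$. The imaginary parts of the coefficients of $k$ are, respectively,
\[
I_1=(2nP'+n')|\nabla\sigma|^2+\tfrac12(1-\xi),\qquad I_2=1+2ns\nabla u_0\cdot\nabla\sigma .
\]
For small $h$ and large $k$ we can therefore define real functions $b_\psi$, $c_\psi^2$ by
\[
b_\psi-\imath c_\psi^2/k=H\psi/\Delta\psi .
\]
The right hand side is smooth in $(x,1/k)$ and real at $1/k=0$. Hence, in $C^\infty$ as $k\to\infty$,
\[
b_\psi\to\frac1N,\qquad b_\psi-c_\psi^2\to\frac{1-I_2}{N}+\frac{I_1}{N^2}=\frac{\mu}{n^3}+\frac{1-\xi}{2n^4}+O(h).
\]
Here we used the equation for $P$. The constant in $O(h)$ depends on $r$ but not on $h$.

Let $b^0=(1-r^\theta g(x/r))^{-2}$. Take a cutoff $\chi_1(y/h)$ with values in $[0,1]$, equal to one for $y\le3h$ and supported in $y<4h$. Set
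\[
(b_*,c_*^2)=\chi_1\,(b_\psi,c_\psi^2)+(1-\chi_1)\,(b^0,\tfrac12).
\]
The function $b^0$ satisfies (i). The difference $1/N-b^0$ is smooth, independent of $h$, and zero on $r\mathcal C$. Thus $\chi_1(1/N-b^0)$ is $O(h)$ in the maximum norm and $O(h^{1-\theta})$ in $C^{0,\theta}$. Since $n$ and $b^0$ are $1+O(r^\theta)$, we obtain (i) and (ii) by choosing $r$ small, then $h$ small, and then $k$ large. Property (iii) follows from the convergence above and the formula for $\psi$.
\end{proof}

\subsubsection*{A sequence of rings}
Fix a small $\mu$, to be specified in \eqref{small}. We apply Lemma~\ref{lem:ring} repeatedly, choosing $r_1,k_1,r_2,k_2,\dots$ in this order. Let $O_j$ be the union of $r_jO$ and its mirror image. The \emph{$j$th core} is the union of $\{y_j<h_j\}$ and its mirror image. Since $\alpha+\theta<1$, we have $s\to0$ as $r\to0$. We can thus take $r_j$ so small that
\begin{equation}\label{choice}
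\begin{aligned}
&r_j\le\tfrac12r_{j-1},\qquad r_j^\theta\le1/k_{j-1},\qquad s_j|\nabla u_0|\le\mu^2\ \text{ on }O_1\cup\dots\cup O_{j-1},\\
&s_j|u_0|\le1\quad\text{and}\quad s_j|x||\nabla u_0|\le\mu^2\ \text{ on }\Omega,
\end{aligned}
\end{equation}
where the first line is omitted for $j=1$. The size required of $k_j$ will be determined below, and it will not depend on the later choices.

The sets $O_j$ are disjoint. From now on $(b_*,c_*^2)$ denotes the even pair given by the lemma on each $r_jO$ and by $(1,\frac12)$ outside $\bigcup_jO_j$. Any two points meet the supports of at most two of the pieces of $b_*-1$, so $b_*\in C^{0,\theta}$ by (i).

To make the modes exact we correct these coefficients. Let $\mathcal M$ be the set of pairs $e=(e_1,e_2)$ of real, even, $1$-Lipschitz functions on $\mathbb{R}^3$ that vanish outside the cores. It is convex, and compact in the maximum norm. On the $j$th core, $|e_1|,|e_2|\le h_j$. For $e\in\mathcal M$ put $b=b_*+e_1$ and $c^2=c_*^2+e_2$. If $r_1$ is small, then
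\begin{equation}\label{coeffs}
b\in C^{0,\theta}(\overline\Omega),\qquad|b-1|\le Cr_j^\theta\le\tfrac12\ \text{ on }O_j,\qquad c^2\ge\tfrac15,\qquad b-c^2\ge\tfrac\mu2 .
\end{equation}
In particular \eqref{ass} holds.

\subsubsection*{An auxiliary damped problem}
Fix $j$ and drop this index from $k,s,h,y,\xi,\psi$. Extend $\xi$ evenly, put $\zeta_*=b_*-\imath c_*^2/k$, and define
\[
\tilde\zeta=\zeta_*+\frac{\imath\xi}{2k}\ \text{ on }O_j,\qquad\tilde\zeta=\zeta\ \text{ on }\Omega\setminus O_j .
\]
Thus $\tilde\zeta=\zeta$ outside the $j$th core. We claim that for $\mathcal R\in L^2(\Omega)$ the equation $\tilde\zeta\Delta w-Hw=\mathcal R$ has a unique solution $w\in H_0^1(\Omega;\mathbb{C})$, that $w$ depends continuously on $e\in\mathcal M$, and that
\begin{equation}\label{res}
\|w\|_{L^2}\le C(\mu k)^{-1}\|\mathcal R\|_{L^2}.
\end{equation}

By Hardy's inequality $\|\varphi/|x|\|_{L^2}\le2\|\nabla\varphi\|_{L^2}$, multiplication by $\rho=e^{-2su_0}$ is an isomorphism of $H_0^1$. Dividing the equation by $-\tilde\zeta$ and testing with $\rho\overline\varphi$ leads to the bounded form $\mathfrak b_0+\mathfrak b_1$, where
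\[
\begin{aligned}
\mathfrak b_0(w,\varphi)&=\int_\Omega\rho\bigl(\nabla w\cdot\nabla\overline\varphi-(k^2-\imath k)\tilde\zeta^{-1}w\overline\varphi\bigr)\,dx,\\
\mathfrak b_1(w,\varphi)&=2s\int_\Omega\rho\,(\tilde\zeta^{-1}-1)\,\nabla u_0\cdot\nabla w\;\overline\varphi\,dx .
\end{aligned}
\]
We have $\Im\bigl(-(k^2-\imath k)/\tilde\zeta\bigr)=k(\Re\tilde\zeta+k\Im\tilde\zeta)/|\tilde\zeta|^2$. By (ii) and \eqref{coeffs}, $\Re\tilde\zeta+k\Im\tilde\zeta$ is at least $\frac14$ on $O_j$ and at least $\frac\mu2$ everywhere. Let $X=|\mathfrak b_0(\varphi,\varphi)|$ and $k\ge1$. Taking first the imaginary and then the real part gives
\[
k\|\varphi\|_{L^2(O_j)}^2+\mu k\|\varphi\|_{L^2}^2\le CX,\qquad\|\nabla\varphi\|_{L^2}^2\le CkX/\mu .
\]
By \eqref{choice}, $|\tilde\zeta-1|\le C/k$ outside $O_1\cup\dots\cup O_j$. On $O_j$ we have $r_j^\theta s|\nabla u_0|\le C\mu$. Using \eqref{choice} again, we find
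\[
s|\tilde\zeta^{-1}-1||\nabla u_0|\le C\mu\mathbf 1_{O_j}+C\mu^2\Bigl(1+\frac1{k|x|}\Bigr).
\]
With Hardy's inequality this yields
\begin{equation}\label{small}
|\mathfrak b_1(\varphi,\varphi)|\le C\|\nabla\varphi\|_{L^2}\Bigl(\mu\|\varphi\|_{L^2(O_j)}+\mu^2\|\varphi\|_{L^2}+\frac{\mu^2}k\|\nabla\varphi\|_{L^2}\Bigr)\le C\sqrt\mu\,X\le\frac X2 .
\end{equation}
The last step fixes $\mu$, which is possible because $C$ is independent of $\mu$, $j$ and $e$. The Lax-Milgram lemma gives existence, uniqueness and \eqref{res}. Continuity follows because the form depends continuously on $e$ and is uniformly coercive.

\subsubsection*{Exact modes}
Let $\chi(y)$ be a cutoff equal to one for $y\le2h$ and supported in $y<3h$. Extend $\chi\psi$ oddly, and solve the auxiliary problem with $\mathcal R=-(\zeta_*\Delta-H)(\chi\psi)$. By uniqueness, $w$ is odd. The function
\[
\phi_j=\chi\psi+w\in H_0^1(\Omega;\mathbb{C})
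\]
satisfies \eqref{mode} outside the $j$th core. In the core, $H\phi_j=\zeta_*\Delta\phi_j+\frac{\imath\xi}{2k}\Delta w$. Hence $\phi_j$ satisfies \eqref{mode} in all of $\Omega$ if, on that core,
\begin{equation}\label{fix}
e_1-\frac{\imath e_2}k=\frac{\imath\xi}{2k}\,\frac{q}{1+q},\qquad q=\frac{\Delta w}{\Delta\psi}.
\end{equation}

We estimate $q$; by symmetry it suffices to work in $x_1>0$. There $\mathcal R$ is supported in $2h\le y\le3h$, so (iii) and \eqref{res} give $\|w\|_{L^2}=O(e^{-4kh^2})$. On $\{y<2h\}$, $w$ solves $\Delta w=\tilde\zeta^{-1}Hw$. The coefficients of this equation are smooth and independent of $e$, and each of their derivatives is $O(k^2)$. Iterated interior estimates give
\begin{equation}\label{C3}
\|w\|_{C^3(\{y\le h\})}=O(k^p)\,\|w\|_{L^2}
\end{equation}
for some fixed $p$. By (iii), $\|q\|_{C^1(\{y\le h\})}=O(k^pe^{-3kh^2})$. The constants are independent of $e$ and of the later rings. We choose $k=k_j$ so large that $|q|\le\frac12$ and that the right hand side of \eqref{fix}, written as $e_1'-\imath e_2'/k$, satisfies $|\nabla e_1'|,|\nabla e_2'|\le1$.

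The functions $e_1',e_2'$ are even and compactly supported in the $j$th core. Combining them over all $j$ defines a map $e\mapsto e'$ of $\mathcal M$ into itself. Its restriction to each core is continuous, since $w$ depends continuously on $e$ and \eqref{C3} also applies to differences. As $h_j\to0$, the whole map is continuous in the maximum norm. By Schauder's theorem it has a fixed point, and this defines our coefficients $b$ and $c$. For them, every $\phi_j$ solves \eqref{mode} with $(s,k)=(s_j,k_j)$. Moreover $\phi_j\ne0$, because $\Delta\phi_j=(1+q)\Delta\psi\ne0$ on the core.

\subsubsection*{Regularity at the conical point}
Write $\phi=\phi_j$; constants may now depend on $j$. By \eqref{mode},
\begin{equation}\label{ineq}
|\Delta\phi|\le C\bigl(|\phi|+|x|^{\alpha-1}|\nabla\phi|\bigr).
\end{equation}
Extended by zero, $\phi$ is odd and so has mean zero on spheres about the origin. Let $\varpi=(|x|+\eps)^{-5/4}$, and split $\nabla\phi$ into its radial and tangential parts. The Poincar\'e inequality on $S^2$ gives $\|\varpi\phi/|x|\|_{L^2}\le2^{-1/2}\|\varpi\nabla_{\rm tan}\phi\|_{L^2}$. Therefore
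\[
2\int_\Omega\varpi\,|\nabla\varpi\cdot\nabla\phi|\,|\phi|\,dx\le\frac5{2\sqrt2}\|\varpi\partial_{\rm rad}\phi\|_{L^2}\|\varpi\nabla_{\rm tan}\phi\|_{L^2}\le\frac5{4\sqrt2}\|\varpi\nabla\phi\|_{L^2}^2 .
\]
Testing $-\Delta\phi$ with $\varpi^2\overline\phi$ and using \eqref{ineq}, we get for $0<\delta<1$
\[
\Bigl(1-\frac5{4\sqrt2}\Bigr)\|\varpi\nabla\phi\|_{L^2}^2\le C\delta^\alpha\|\varpi\nabla\phi\|_{L^2}^2+C_\delta\|\phi\|_{H^1}^2 .
\]
The two terms on the right come from $|x|<\delta$ and $|x|\ge\delta$, and the factor on the left is positive. Fixing $\delta$ small and letting $\eps\to0$ shows that $|x|^{-9/4}\phi\in L^2$.

Consequently, for small $\lambda$ the function $\phi(\lambda\,\cdot)$ has $L^2$ norm $O(\lambda^{3/4})$ on the part of the cone with $\frac14<|x|<4$. It satisfies \eqref{ineq} there uniformly in $\lambda$, and it vanishes on the smooth lateral boundary. Local $W^{2,p}$ estimates for the Dirichlet Laplacian \cite[Chapter 9]{GT}, with $p=2$ and then $p=6$, bound its $C^1$ norm on $\frac12<|x|<2$ by $C\lambda^{3/4}$. The same estimates apply without rescaling away from the origin. Hence
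\begin{equation}\label{tip}
|\phi|\le C|x|^{3/4},\qquad|\nabla\phi|\le C|x|^{-1/4}\qquad\text{in }\Omega .
\end{equation}
In particular $|\nabla\phi|^2\in L^4(\Omega)$, and $\Delta\phi\in L^2(\Omega)$ by \eqref{ineq}.

\subsubsection*{Two solutions}
Put $v_j=\Re(e^{\imath k_jt}\phi_j)$ and, for $\lambda_j>0$,
\[
u_j^\pm=s_ju_0\pm\lambda_jv_j,\qquad f_j=s_jc^2\Delta u_0-\lambda_j^2\bigl(\eta(\partial_tv_j)^2+|\nabla v_j|^2\bigr)_t .
\]
These functions are $T$-periodic because $k_j\in\omega\mathbb{N}$. When $u_j^\pm$ is inserted into \eqref{JK}, the terms linear in $\lambda_j$ vanish by \eqref{mode}, and the others cancel against $f_j$. So $u_j^+\ne u_j^-$ solve \eqref{JK}, \eqref{bc} with the same source.

By Lemma~\ref{lem:ell}, $u_0$, $\Re\phi_j$ and $\Im\phi_j$ belong to $W$. Since $d_\Omega\le|x|$, the functions $d_\Omega\nabla u_0$ and $d_\Omega\nabla\phi_j$ are bounded. By \eqref{tip}, $f_j$ is a trigonometric polynomial with coefficients in $L^4(\Omega)$. As $s_j\to0$, choosing $\lambda_j\to0$ fast enough gives the convergence asserted in Theorem~\ref{thm:counter}.\qed

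\end{document}
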